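\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\bq}{\mathbf q}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}

\title{The multicolour East model in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The multicolour East model on $\Z^d$ has a neutral state and a set $G$ of at most $2^d$ vacancy types. Each type moves like a rotated East process and obstructs the others. The model is known not to be ergodic when $|G|=2^d$. We prove, for every $d\ge2$, that all other sets $G$ give a positive spectral gap once the vacancy densities are small. We also show that the gap equals $2^{-\theta^2/(2d)+O(\theta\log\theta)}$, where $2^{-\theta}$ is the smallest density. This holds uniformly in the other densities, provided that the neutral density is bounded below and at most three types have density above a small constant. For $d=2$ the last condition is void. Earlier asymptotics were confined to $d=2$ and to particular regimes of the densities. The error term also improves the one known for the East model itself.
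\end{abstract}

\maketitle

\section{Introduction}

Garrahan and Chandler \cite{GC} proposed a lattice model of glass formers in which mobile regions carry a direction and pass their mobility on along it. Its building block is the East process on $\Z^d$. There a vertex $x$ is refreshed at rate one, becoming vacant with probability $q$, as long as one of the vertices $x-e_1,\dots,x-e_d$ is vacant. The spectral gap $\gamma_d(q)$ of this process is positive \cite{AD}, and
\[
\gamma_d(q)=2^{-(1+o(1))\theta^2/(2d)},\qquad \theta=\log_2(1/q)\to\infty,
\]
by \cite{CMRT} for $d=1$ and by \cite{CFM} for $d\ge2$. See \cite{HT} for an account of kinetically constrained models in general.

Couzini\'e \cite{Cou} began the rigorous study of the purely directed version of the Garrahan--Chandler dynamics and named it the \emph{multicolour East model} (MCEM). A set $G$ of the $2^d$ rotated East processes runs on one lattice. Each vertex holds at most one vacancy, so the types block one another. He proved that the model with all $2^d$ types is not ergodic, and that the gap is positive if $G$, viewed as a subset of the hypercube, lies in a facet or in a star. This settles ergodicity for $d=2$, but for $d\ge3$ it leaves most sets $G$ undecided, even at low density. For $d=2$ he also showed that the gap has the same leading exponent as the East gap of the rarest type in several regimes of the densities. We know of no later work on these questions.

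Theorem~\ref{thm:erg} below shows that, at low density and in every dimension, the full set of types is the only one that is not ergodic. It also enlarges the class of sets with a positive gap at all densities, and gives a necessary and sufficient condition for a positive gap. Theorem~\ref{thm:gap} removes the restrictions to particular regimes in $d=2$, extends the asymptotics to all dimensions, and bounds the error.

The starting point is that, in spite of the blocking, the communicating classes of the model are described exactly by a monotone closure. Vertices that can be emptied one at a time can therefore be emptied together. This lets us clear the frequent types from a thin tube without knowing by which mechanism they are removed. A rare type then performs an East dynamics on a random grid of such tubes, which we estimate by a bisection with random midpoints.

Several ingredients come from earlier work. The reduction to likely events in a half-space is due to Martinelli and Toninelli \cite{MT}, and bisection is due to \cite{CMRT}. The entropic gain from the choice of intermediate vacancies was identified in \cite{CFM}; see also \cite{CM}. The plan of running a rare type on a grid of unobstructed paths is from \cite{Cou}, where the grid is planar. We build ours with the Lipschitz percolation argument of \cite{DDGHS}.

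\subsection{Construction}

Throughout, $d\ge2$ and $H_d=\{0,1\}^d$. The \emph{propagation directions} $\cP(h)$ of a type $h\in H_d$ are the vectors $e_i$ with $h_i=0$ and the vectors $-e_i$ with $h_i=1$. For nonempty $G\subset H_d$, a vector $\bq=(q_h)_{h\in G}$ is \emph{valid} if all $q_h>0$ and $p:=1-\sum_hq_h>0$. Configurations are elements $\omega$ of $(G\cup\{\star\})^{\Z^d}$. A vertex in state $\star$ is \emph{neutral}, and one in state $h$ is an \emph{$h$-vacancy}. Under the product measure $\mu$ these states have probabilities $p$ and $q_h$.

\begin{definition}[The $G$-MCEM]
Let $c_x^h(\omega)=1$ if $\omega_{x-v}=h$ for some $v\in\cP(h)$, and $c_x^h(\omega)=0$ otherwise. The vertex $x$ changes from $\star$ to $h$ at rate $q_hc_x^h$, and from $h$ to $\star$ at rate $pc_x^h$. There are no other transitions.
\end{definition}

Equivalently, each vertex proposes at rate one a state drawn from the marginal of $\mu$, and the proposal is accepted if the transition is allowed. Let $\omega^{x,s}$ be $\omega$ with the state at $x$ set to $s$, and put $\nabla_x^hf(\omega)=f(\omega^{x,h})-f(\omega^{x,\star})$. The process is reversible for $\mu$, with Dirichlet form $\cD=\cD_{\Z^d}$, where
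\[
\cD_\Lambda(f)=\sum_{x\in\Lambda}\sum_{h\in G}p\,q_h\,\mu\big[c_x^h(\nabla_x^hf)^2\big].
\]
The spectral gap $\gamma(G;\bq)$ is the infimum of $\cD(f)/\var(f)$ over nonconstant local functions. A positive gap implies ergodicity.

We write $|y|$ for the supremum norm, $B(y,r)$ for the lattice box of radius $r$ around $y$, and $B_r=B(0,r)$. The symbols $\mu_\Lambda$ and $\var_\Lambda$ denote mean and variance over the states in $\Lambda$. Constants $c_d$ depend only on $d$ and may change from line to line.

A \emph{$\Lambda$-move} is an allowed transition at a vertex of $\Lambda$ whose facilitating vacancy also lies in $\Lambda$. The reverse of a $\Lambda$-move is a $\Lambda$-move. An \emph{$h$-path} is a sequence $x_0,\dots,x_k$, $k\ge1$, with all increments $x_{t+1}-x_t$ in $\cP(h)$. Its \emph{interior} is $\{x_1,\dots,x_{k-1}\}$. An $h$-path never visits a vertex twice.

\section{Results}

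Our first theorem concerns positivity of the gap. It involves the probability
\[
\psi_R(G;\bq)=\mu\big(\text{no sequence of $B_R$-moves makes the origin neutral}\big)
\]
and the following class of sets.

\begin{definition}[Tame sets]
For a unit vector $u\in\Z^d$ let $G_u=\{h\in G:u\notin\cP(h)\}$. The set $G$ is \emph{tame} if there are orthogonal unit vectors $u,v$ with $G_u\cap G_v=\emptyset$ and $|G_u|\,|G_v|\le1$.
\end{definition}

\begin{maintheorem}\label{thm:erg}
Let $\emptyset\ne G\subsetneq H_d$ and let $\bq$ be valid.
\begin{enumerate}[(A)]
\item There is $\varepsilon_d>0$, depending only on $d$, such that $\gamma(G;\bq)>0$ whenever $\max_hq_h\le\varepsilon_d$.
\item If $G$ is tame, then $\gamma(G;\bq)>0$.
\item The following are equivalent: $\gamma(G;\bq)>0$; $\psi_R(G;\bq)$ decays exponentially in $R$; $\psi_R(G;\bq)$ decays faster than every power of $R$. The set of valid $\bq$ with these properties is open.
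\end{enumerate}
\end{maintheorem}

The $H_d$-MCEM is never ergodic \cite[Theorem~1(A)]{Cou}. By part (A), at low density the model is thus ergodic if and only if $G\ne H_d$.

\begin{example}
Subsets of tame sets are tame. A subset of a facet is tame, since some $G_u$ is empty. The star $\{0,e_1,\dots,e_d\}$ is tame with $u=e_1$, $v=e_2$. So part (B) contains \cite[Theorem~1(B)]{Cou}. The tame set $\{000,001,100,011\}\subset H_3$ lies in no facet and in no star.

Every $G$ with $|G|\le3$ is tame. Indeed, suppose that $G$ lies in no facet. If $|G|=2$, take for $u,v$ orthogonal propagation directions of the two types. If $|G|=3$, each coordinate separates one type from the other two. As the types are distinct, two coordinates separate different types, and these supply $u$ and $v$.
\end{example}

For the second theorem put $q_{\min}=\min_hq_h$ and $\theta=\log_2(1/q_{\min})$. We prove the estimate
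\begin{equation}\label{eq:main}
\Big|\log_2\frac1{\gamma(G;\bq)}-\frac{\theta^2}{2d}\Big|\le C+C\theta\log_2(2+\theta).
\end{equation}

\begin{maintheorem}\label{thm:gap}
Let $\emptyset\ne G\subsetneq H_d$.
\begin{enumerate}[(A)]
\item For every $\Delta>0$ there are $\varepsilon,C>0$, depending only on $d$ and $\Delta$, such that \eqref{eq:main} holds for all valid $\bq$ with $p\ge\Delta$ for which $\{h:q_h>\varepsilon\}$ is tame.
\item Let $\bq^\circ\in[0,1)^G$ satisfy $\sum_hq^\circ_h<1$, and let $F=\{h:q_h^\circ>0\}$. Suppose that $F=\emptyset$ or $\gamma(F;\bq^\circ)>0$. Then there are $\varepsilon,C>0$ such that \eqref{eq:main} holds for all valid $\bq$ with $\max_h|q_h-q_h^\circ|\le\varepsilon$.
\end{enumerate}
\end{maintheorem}

In particular, under the sole assumption $p\ge\Delta$,
\[
\frac{\log\gamma(G;\bq)}{\log\gamma_d(q_{\min})}\longrightarrow1\qquad(q_{\min}\to0)
\]
for every $G\subsetneq H_2$, and for every tame $G$ in any dimension. For an arbitrary $G\subsetneq H_d$ it suffices in addition that at most three densities exceed $\varepsilon$.

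\begin{remark}
The regimes of \cite[Theorem~2]{Cou} are all two-dimensional. They require that all densities be $o(\theta^{-3})$, or that a single type dominate in a quantitative sense, or that two types with densities bounded below share a propagation direction. They exclude, for example, two frequent types with opposite directions together with a rare one. The conclusion there is printed as a limit for the ratio of the gaps. The proof concerns the ratio of their logarithms, and Lemma~\ref{lem:upper} shows that this is the reading required.
\end{remark}

\begin{remark}
For $|G|=1$, \eqref{eq:main} says that $\gamma_d(q)=2^{-\theta^2/(2d)+O(\theta\log\theta)}$. For $d\ge2$, the lower bound on $\gamma_d(q)$ in \cite[Theorem~1 and Remark~2.4]{CFM} has error $O(\theta^{3/2})$ in the exponent.
\end{remark}

\begin{remark}
We do not decide whether, for $d\ge3$, every $G\subsetneq H_d$ has a positive gap at \emph{all} valid densities. By Theorem~\ref{thm:gap}(B) and compactness, a positive answer would remove the tameness assumption from Theorem~\ref{thm:gap}(A). We also do not study the limit $p\to0$.
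\end{remark}

\section{Key tools}

\subsection{Constrained Poincar\'e inequalities}

We use the following form of the two-block estimate.

\begin{lemma}[{\cite[proof of Proposition~4.4]{CMRT}}]\label{lem:block}
Consider a product of two finite probability spaces, and an event $\cA$ of the first factor with probability $\alpha>0$. Then
\[
\var(f)\le\frac2\alpha\,\E\big[\var_1(f)+\one_{\cA}\var_2(f)\big].
\]
\end{lemma}

Define the \emph{level} of a vertex by $\lambda(y)=\sum_iy_i$, and let $\Pi=\{y:\lambda(y)<0\}$. The next lemma is a variant of \cite[Theorem~2]{MT}. We include the proof.

\begin{lemma}\label{lem:ext}
Let $\cF_1,\dots,\cF_m$ be events such that $\cF_k$ is determined by the states in $\Pi\cap B_{R_k}$, and suppose that
\begin{equation}\label{eq:ext}
\sum_k\big(|B_{R_k}|\,\mu(\cF_k)\big)^{1/2}\le\tfrac12 .
\end{equation}
Let $\cA$ be the complement of $\bigcup_k\cF_k$, and $\cA_x$ its translate by $x$. Then every local $f$ satisfies $\var(f)\le4\sum_x\mu[\one_{\cA_x}\var_x(f)]$.
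\end{lemma}

\begin{proof}
After ordering the events by radius, we may make them disjoint. Order $\Z^d$ by level, breaking ties lexicographically, and let $P_x\supset x+\Pi$ be the set of predecessors of $x$. Write $f=\sum_Tf_T$ for the orthogonal Hoeffding decomposition, in which $f_T$ depends only on the states in $T$ and has mean zero in each of them. Put $v_x=\sum_{T:\min T=x}\|f_T\|_2^2$ and $g_x=f-\mu_xf$. Then $\var(f)=\sum_xv_x$ and $v_x=\|\mu_{P_x}g_x\|_2^2$.

Split $g_x$ according to $\cA_x$ and the translates $\cF_{k,x}$. Since $\cA_x$ does not depend on $\omega_x$, Jensen's inequality gives
\[
\|\mu_{P_x}(\one_{\cA_x}g_x)\|_2^2\le\mu[\one_{\cA_x}\var_x(f)].
\]
With $S=x+(\Pi\cap B_{R_k})$, the Cauchy--Schwarz inequality gives
\[
\|\mu_{P_x}(\one_{\cF_{k,x}}g_x)\|_2^2\le\mu(\cF_k)\,\|\mu_{P_x\setminus S}\,g_x\|_2^2\le\mu(\cF_k)\sum_{z\in S\cup\{x\}}v_z .
\]
The last step holds because $\mu_{P_x\setminus S}\,g_x$ is the sum of the $f_T$ with $x\in T$ and $T\cap P_x\subset S$. The right side, summed over $x$, is at most $|B_{R_k}|\mu(\cF_k)\var(f)$. By Minkowski's inequality and \eqref{eq:ext},
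\[
\var(f)^{1/2}\le\Big(\sum_x\mu[\one_{\cA_x}\var_x(f)]\Big)^{1/2}+\tfrac12\var(f)^{1/2}.\qedhere
\]
\end{proof}

\subsection{The upper bound on the spectral gap}

This half of \eqref{eq:main} follows from known results.

\begin{lemma}\label{lem:upper}
For every $G$ and every valid $\bq$,
\[
\gamma(G;\bq)\le\frac{p}{1-q_{\min}}\gamma_d(q_{\min})\le2^{-\theta^2/(2d)+c_d+c_d\theta\log_2(2+\theta)} .
\]
\end{lemma}

\begin{proof}
As in \cite{Cou}, test the gap with functions that depend only on the positions of a rarest type. On them, $\cD$ is $p/(1-q_{\min})\le1$ times the Dirichlet form of a reflected East process. This gives the first inequality.

For the second we may assume that $q=q_{\min}$ is small, since $\gamma_d\le1$. Let $k=\lfloor\theta/d\rfloor$, and consider the East chain on $\{1,\dots,2^k\}^d$ with vacant boundary. Let $\tau$ be the first time at which $(2^k,\dots,2^k)$ is vacant. By \cite[Theorem~3 and Remark~2.7]{CFM}, the mean of $\tau$ from the configuration without vacancies is
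\[
2^{k\theta-d\binom k2+O(\theta\log\theta)}=2^{\theta^2/(2d)+O(\theta\log\theta)}.
\]
That configuration has equilibrium probability at least $1/4$. The gap of the chain is at least $\gamma_d(q)$ by \cite[Lemma~3.1]{CFM}, so the stationary mean of $\tau$ is at most $1/(q\gamma_d(q))$. The claim follows.
\end{proof}

\subsection{The closure of a configuration}

\begin{definition}
For finite $\Lambda$, let $K_\Lambda(\omega)$ be the smallest set $K\subset\Lambda$ that contains all neutral vertices of $\Lambda$ and obeys the following rule. If an $h$-path in $\Lambda$ joins two $h$-vacancies of $\omega$ and has its interior in $K$, then its last vertex is in $K$.
\end{definition}

The set $K_\Lambda(\omega)$ depends only on the states in $\Lambda$, and it increases with $\Lambda$.

\begin{lemma}\label{lem:closure}
A $\Lambda$-move leaves $K_\Lambda(\omega)$ unchanged and takes place at a vertex of this set. Moreover, some sequence of $\Lambda$-moves leads from $\omega$ to the configuration that is neutral on $K_\Lambda(\omega)$ and equals $\omega$ elsewhere. In particular,
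\[
\psi_R(G;\bq)=\mu\big(0\notin K_{B_R}(\omega)\big).
\]
\end{lemma}

\begin{proof}
Let $\omega_x=\star$ and $\eta=\omega^{x,h}$, the move being facilitated by $y\in\Lambda$. The path $(y,x)$ shows that $x\in K_\Lambda(\eta)$. Every path joining two vacancies of $\omega$ also joins two vacancies of $\eta$. Hence $K_\Lambda(\omega)\subset K_\Lambda(\eta)$.

Conversely, $K_\Lambda(\omega)$ obeys the rule for $\eta$. Only $h$-paths that start or end at $x$ need checking. Those that end at $x$ are harmless, since $x\in K_\Lambda(\omega)$. Those that start at $x$ can be prolonged backwards to $y$. This proves the first statement.

Among the configurations reachable from $\omega$, choose $\eta$ with the fewest vacancies in $\Lambda$. It equals $\omega$ off $K_\Lambda(\omega)=K_\Lambda(\eta)$. Suppose that this set contains a vacancy of $\eta$. Then the neutral set of $\eta$ violates the rule, so some $h$-path with neutral interior joins two $h$-vacancies. Fill the interior with $h$-vacancies in forward order, make the last vertex neutral, and empty the interior in backward order. This lowers the number of vacancies, a contradiction.
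\end{proof}

\subsection{Bisection with random midpoints}

Let $\theta\ge2$ be any real number, and set
\begin{equation}\label{eq:nN}
n=\lceil2\theta\rceil,\qquad N=(n+2)2^n .
\end{equation}

\begin{lemma}\label{lem:east}
Let the points of $J=\{0,\dots,N\}^d$ be vacant independently with probability $r\in[2^{-\theta},1)$. Let $c_j$ indicate that some $j+e_i\in J$ is vacant. Let $\cV$ be the event that $(t,\dots,t)$ is vacant for some $t$ with $(n+1)2^n\le t\le N$. Then, for every $f$,
\[
\E[\one_{\cV}\var_0(f)]\le2^{\theta^2/(2d)+c_d\theta\log_2\theta}\sum_{j\in J}\E[c_j\var_j(f)] .
\]
\end{lemma}

\begin{proof}
We work in the usual orientation and reflect at the end. For $z$ with positive coordinates, let $\mathcal E_z$ be the Dirichlet form of the East chain on $\prod_i[0,z_i]\setminus\{0\}$, with a frozen vacancy at $0$ and no other boundary vacancy. For $0\le k\le n$ put
\[
V_k(z)=z-\{0,\dots,2^k-1\}^d,\qquad Z_k=\big[(k+1)2^k,(2n+2-k)2^k\big]^d\cap\Z^d .
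\]
Let $T_k$ be the best constant such that $\E\var_{V_k(z)}(f)\le T_k\,\mathcal E_z(f)$ for all $f$ and all $z\in Z_k$.

\emph{The first scale.} Let $y_0,\dots,y_m$ be an oriented path with $y_0$ vacant. Lemma~\ref{lem:block}, applied to the two vertices $y_{\lceil m/2\rceil}$ and $y_m$, gives by induction on $m$
\[
\E\var_{y_m}(f)\le(2/r)^{\lceil\log_2m\rceil}\sum_{t=1}^m\E[\one_{\{y_{t-1}\text{ vacant}\}}\var_{y_t}(f)].
\]
A point of $Z_0$ is reached in at most $d(2n+2)$ steps, so $T_0\le2^{c_d\theta\log_2\theta}$.

\emph{The recursion.} Let $k\ge1$, $z\in Z_k$, $V=V_k(z)$ and $U=V_{k-1}(\lfloor z/2\rfloor)$. The sets $U$ and $V$ are disjoint, and $V$ is the union of the $2^d$ boxes $V_{k-1}(z-2^{k-1}\sigma)$, $\sigma\in\{0,1\}^d$. The vector $\lfloor z/2\rfloor$ and all vectors $z-2^{k-1}\sigma-u$, $u\in U$, are within distance $2^{k-1}$ of $z/2$. They therefore belong to $Z_{k-1}$.

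The probability $\alpha$ that $U$ contains a vacancy is at least $\frac12\min(1,r2^{d(k-1)})$. Let $\cA_u$ be the event that $u$ is the lexicographically first vacancy in $U$. By Lemma~\ref{lem:block},
\[
\E\var_V(f)\le\E\var_{U\cup V}(f)\le\frac2\alpha\Big(\E\var_U(f)+\sum_{u\in U}\E[\one_{\cA_u}\var_V(f)]\Big).
\]
The first term in the bracket is at most $T_{k-1}\mathcal E_z(f)$. In the term of $u$, bound $\var_V$ by the sum of the mean variances over the $2^d$ boxes. The event $\cA_u$ does not depend on any $y\ne u$ with $y\ge u$ coordinatewise. We may thus apply the definition of $T_{k-1}$, with $u$ as the frozen vacancy, and keep the factor $\one_{\cA_u}$. As the events $\cA_u$ are disjoint, the sum over $u$ is at most $2^dT_{k-1}\mathcal E_z(f)$. Hence
\[
T_k\le4(1+2^d)\,2^{(\theta-d(k-1))_+}\,T_{k-1}.
\]
Since $\sum_{k\ge0}(\theta-dk)_+\le\theta+\theta^2/(2d)$, we obtain $T_n\le2^{\theta^2/(2d)+c_d\theta\log_2\theta}$.

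Finally, split $\cV$ according to the largest vacant $z=(t,\dots,t)$ with $t\le N$. This point lies in $Z_n$, and the event selecting it does not depend on the other points of $[0,t]^d$. Apply the bound on $T_n$ after the reflection $j\mapsto z-j$, which maps $0$ into $V_n(z)$, and sum over $t$.
\end{proof}

\section{Proof of Theorem~\ref{thm:erg}}

Both theorems rest on the next proposition, which is proved in Section~\ref{sec:gap}.

\begin{proposition}\label{prop:key}
Let $\emptyset\ne G\subsetneq H_d$. Let $\bq^\circ\in[0,1)^G$ have sum less than $1$ and support $F$. Suppose that $F=\emptyset$, or that $\psi_R(F;\bq^\circ)$ decays faster than every power of $R$. Then there are $\varepsilon,C>0$ such that every valid $\bq$ with $\max_h|q_h-q_h^\circ|\le\varepsilon$ satisfies
\[
\gamma(G;\bq)\ge2^{-\theta^2/(2d)-C-C\theta\log_2(2+\theta)} .
\]
\end{proposition}

\subsection{The criterion: Proof of Theorem~\ref{thm:erg}(A) and (C)}

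Part (A) is the case $\bq^\circ=0$ of the proposition, since there are finitely many $G$. The case $F=G$ shows that superpolynomial decay of $\psi_R$ implies a positive gap in a neighbourhood of the given parameters. Part (C) then follows from the next lemma. Its proof is the standard combination of a persistence bound, as in \cite{CMRT}, with finite speed of propagation.

\begin{lemma}\label{lem:decay}
If $\gamma=\gamma(G;\bq)>0$, then $\psi_R(G;\bq)$ decays exponentially.
\end{lemma}

\begin{proof}
Let $\cA=\{\omega_0\ne\star\}$, and let $P$ be the transition operator at time one. If $f$ vanishes off $\cA$, then $\mu(f)^2\le(1-p)\mu(f^2)$. Therefore
\[
0\le\mu(fPf)\le\mu(f)^2+e^{-\gamma}\var(f)\le\zeta\mu(f^2),\qquad\zeta=1-p(1-e^{-\gamma})<1 .
\]
So $\one_\cA P\one_\cA$ has norm at most $\zeta$. The stationary process is thus in $\cA$ at all times $0,1,\dots,t$ with probability at most $\zeta^t$.

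Run a second process with the same initial state, clocks and proposals, but allow only $B_R$-moves. If the two processes differ at the origin by time $t$, then the clocks along some self-avoiding path of $R$ vertices ending at the origin ring in succession before time $t$. For $t=\lfloor R/(12d)\rfloor$ this has probability at most $(2dt)^R/R!\le2^{-R}$. Hence $\psi_R\le\zeta^t+2^{-R}$.
\end{proof}

\subsection{Tame sets: Proof of Theorem~\ref{thm:erg}(B)}

We show that $\psi_R$ decays exponentially. The two mechanisms below adapt the moving patterns of \cite[Section~4]{Cou}. By symmetry take $u=e_1$ and $v=e_2$. We only use vertices in the plane spanned by these vectors.

Let $K=K_{B_R}(\omega)$. Say that $h$ \emph{reaches} $y$ if $\omega_y=h$, or if some $h$-path in $B_R$ leads from an $h$-vacancy to $y$ and has all its vertices but the first in $K$. The definition of $K$ gives the following rule for $y,y+w\in B_R$ and $w\in\cP(h)$:
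\begin{quote}
if $h$ reaches $y$, and $y+w$ is in $K$ or is an $h$-vacancy, then $y+w\in K$ and $h$ reaches $y+w$.
\end{quote}

\emph{Case 1: one of $G_u,G_v$ is empty.} Say that all types propagate along $e_1$. Take $|G|$ consecutive neutral vertices on the negative first axis. Next to the $k$-th of them place a vacancy of the $k$-th type, below it if that type propagates along $e_2$ and above it otherwise. Every type then reaches the last of the neutral vertices. By the rule, all further vertices of the axis in $B_R$ belong to $K$. There are $\lfloor R/|G|\rfloor$ disjoint places for this pattern, so $\psi_R$ decays exponentially.

\emph{Case 2: $G_u=\{g_1\}$ and $G_v=\{g_2\}$.} Here $g_1$ propagates along $-e_1,e_2$, and $g_2$ along $e_1,-e_2$. The remaining types, forming a set $G_0$, propagate along $e_1,e_2$. Let $I(t)$ be the statement:
\begin{quote}
$(t,t),(t+1,t),(t,t+1)\in K$; every type of $G_0$ reaches $(t,t)$; $g_1$ reaches $(t+2,t)$; and $g_2$ reaches $(t,t+2)$.
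\end{quote}

Outside an event of exponentially small probability, for every $t\in[-R/2,0]$ the segment $[2,R]\times\{t\}$ contains a $g_1$-vacancy and the segment $\{t\}\times[2,R]$ contains a $g_2$-vacancy. Assume this, and assume $I(t)$ for some $t\in[-R/2,-1]$.

The type $g_1$ and the types of $G_0$ reach $(t+1,t)$, and $g_2$ reaches $(t,t+1)$. Hence $(t+1,t+1)$ is in $K$ and is reached by all types. The same is true of $(t+2,t+1)$, which $g_1$ enters from below and the other types from the left. Now move to the right from $(t+3,t+1)$ until the first $g_1$-vacancy. The vertices before it are successively in $K$, because all other types propagate along $e_1$. So $g_1$ reaches $(t+3,t+1)$. The same argument applies to the column through $(t+1,t+1)$, and $I(t+1)$ follows.

The statement $I(t)$ is implied by a fixed pattern. Let $(t,t)$, $(t+1,t)$ and $(t,t+1)$ be neutral, and put $g_1$ at $(t+2,t)$ and $g_2$ at $(t,t+2)$. For $1\le k\le|G_0|$, let $(t-k,t)$ be neutral and put the $k$-th type of $G_0$ at $(t-k,t-1)$. For $t\in4\Z$ these patterns occupy disjoint sets. One of them occurs with $t\in[-R/2,0]$, except with exponentially small probability. Then $I(0)$ holds, and $0\in K$. \qed

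\section{Spectral gap bounds in every dimension: Proof of Theorem~\ref{thm:gap}}\label{sec:gap}

Theorem~\ref{thm:gap}(B) follows from Lemma~\ref{lem:upper}, Lemma~\ref{lem:decay} and Proposition~\ref{prop:key}. For part (A), consider the vectors in $[0,1)^G$ with sum at most $1-\Delta$ and tame support. They form a compact set, because subsets of tame sets are tame. By Theorem~\ref{thm:erg}(B), part (B) applies at each of them. By compactness, \eqref{eq:main} holds with a single constant $C$ for all valid parameters within some distance $\varepsilon$ of this set. Setting the densities $q_h\le\varepsilon$ to zero shows that this neighbourhood contains all parameters in (A).

It remains to prove Proposition~\ref{prop:key}.

\subsection{Preliminary constructions}

After a reflection we may assume that $(1,\dots,1)\notin G$. Thus
\begin{equation}\label{eq:pos}
\text{every $h\in G$ has a propagation direction $e_i$.}
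\end{equation}
Call the types in $F$ \emph{frequent} and the others \emph{rare}. Let $2\delta$ be the smallest of $1-\sum_hq_h^\circ$ and the numbers $q_g^\circ$, $g\in F$. For small $\varepsilon$ we have $p\ge\delta$, and $q_g\ge\delta$ for all $g\in F$.

We choose a large integer $R$, then a small $\varepsilon$, and then a large $\theta_0$. From now on $\theta$ denotes the larger of $\theta_0$ and $\log_2(1/q_{\min})$. This only affects the constant in the proposition. Constants $C$ may depend on $d,\delta,R$, but not on $\bq$ or $\theta$. Take $n,N$ from \eqref{eq:nN}, and put
\begin{gather*}
M=20R,\qquad m_0=d(d+6)+1,\qquad\rho=Mm_0,\qquad\beta=\delta^{3^d},\\
\ell=\lceil100d\theta/\beta\rceil,\qquad L=\rho+Md(d+5)\ell .
\end{gather*}
We take $\theta_0$ so large that $\ell>m_0$ and $2^{-\theta}\le\delta$.

\begin{definition}[Regular vertices]
A vertex $y$ is \emph{regular} in $\omega$ if
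\begin{enumerate}[(i)]
\item $B(y,R)$ contains no rare vacancy;
\item $y\in K_{B(y,R)}(\omega)$;
\item for every $i$ and every $g\in F$, one of $y-e_i,\dots,y-Re_i$ is a $g$-vacancy.
\end{enumerate}
\end{definition}

The probability that $y$ is not regular is a polynomial in $\bq$. At $\bq^\circ$ it is zero if $F=\emptyset$, and otherwise at most $\psi_R(F;\bq^\circ)+d2^d(1-\delta)^R$. So for every sufficiently large $R$ there is $\varepsilon>0$ such that
\begin{equation}\label{eq:reg}
\mu(y\text{ is not regular})\le R^{-\kappa},\qquad\kappa:=d+(2d+1)(4d+25)^d .
\end{equation}

\subsubsection{Clearing the frequent types}

Let $\cN$ be the event that $\Pi\cap B_{2\rho}$ contains no rare vacancy and that every $y\in B_\rho$ with $\lambda(y)<-dR$ is regular. It is determined by the states in $\Pi\cap B_{2\rho}$. By \eqref{eq:reg}, $\mu(\cN^c)\le c_dR^{d-\kappa}$. Let $O$ be the set of nonzero $y\in B_\rho$ with no positive coordinate.

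\begin{lemma}\label{lem:origin}
On $\cN$ we have $O\subset K_{\Pi\cap B_{2\rho}}(\omega)$. Moreover, for each $g\in F$ there is a straight $g$-path in $O\cup\{0\}$ from a $g$-vacancy of $O$ to the origin.
\end{lemma}

\begin{proof}
The vertices of $O$ with level below $-dR$ are regular and their $R$-boxes lie in $\Pi\cap B_{2\rho}$. So they belong to the closure.

Let $y\in O\cup\{0\}$ have level at least $-dR$, and let $g\in F$. Choose $e_i\in\cP(g)$ by \eqref{eq:pos}. The ray $\{y-te_i:t\ge1\}$ contains a regular vertex of level $-dR-1$. Within $R$ further steps, and still inside $O$, it contains a $g$-vacancy. For $y=0$ this proves the second claim.

The first claim follows by induction on the level. If $y\in O$ is not neutral, apply the above with $g=\omega_y$. All vertices between the $g$-vacancy and $y$ are in $O$ and have lower level than $y$.
\end{proof}

A rare vacancy that we wish to move is itself an obstacle for the frequent types. The next lemma shows that it does no harm if its immediate surroundings are neutral.

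\begin{lemma}\label{lem:obstacle}
Let $y\ne v$. Suppose that, in a configuration $\xi$, the box $B(v,1)$ is neutral and all vertices of $B(y,4R)$ are regular. Then $y\in K_{B(y,5R)\setminus\{v\}}(\xi)$.
\end{lemma}

\begin{proof}
Call this closure $K$. It contains every vertex of $B(y,4R)\setminus B(v,R)$, by regularity. We may therefore assume $y\in B(v,R)$, so that $B(v,2R+1)\subset B(y,4R)$.

We show by induction on the level that each $z\in B(v,R)\setminus\{v\}$ is in $K$. We may assume that $\xi_z=g\in F$. Choose $e_i\in\cP(g)$.

Suppose first that the ray $\{z-te_i:t\ge1\}$ avoids $v$. Its first vertex outside $B(v,R)$ is regular, so a $g$-vacancy follows within $R$ steps. The vertices between that vacancy and $z$ are in $K$, either by induction or because they lie outside $B(v,R)$. Hence $z\in K$.

Otherwise $z=v+te_i$ with $t\ge2$. Choose $w\in\cP(g)$ orthogonal to $e_i$. Walk back from $z$ to $v+e_i$, step to $v+e_i-w$, and continue in direction $-e_i$. This is a reversed $g$-path that avoids $v$. Apart from $z$, its vertices are either in $B(v,1)$, hence neutral, or have lower level than $z$. The previous argument applies to it.
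\end{proof}

\subsubsection{The cost of one transition}

\begin{definition}[Served vertices]
Let $h\in G$. A vertex $y$ is \emph{$h$-served} in $\omega$ if there is an $h$-path $\Gamma$ of at most $L$ steps from an $h$-vacancy to $y$ whose interior is contained in $K_W(\omega)$. Here $W$ is the set of vertices of $(\Gamma+B_{2\rho})\setminus\{y\}$ that do not carry a rare vacancy.
\end{definition}

This event does not depend on $\omega_y$.

\begin{lemma}\label{lem:cost}
For every $h\in G$, every vertex $y$ and every local $f$,
\[
\mu\big[\one_{\{y\text{ is $h$-served}\}}(\nabla_y^hf)^2\big]\le2^{C\theta\log_2\theta}\,\cD_{B(y,L+2\rho)}(f).
\]
\end{lemma}

\begin{proof}
There are at most $2d^L\le2^{C\theta}$ choices of $\Gamma$, so we may fix one. Let $X=\Gamma+B_{2\rho}$ and $S=|X|\le C\theta$, and fix the states outside $X$. Let $\omega$ be a configuration in which $\omega_y=\star$ and $\Gamma$ serves $y$. We connect $\omega$ to $\omega^{y,h}$ by $X$-moves.

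If the first vertex of $\Gamma$ is in $K_W(\omega)$, then it is the end of an $h$-path in $W$ that starts at another $h$-vacancy and has its interior in $K_W(\omega)$. Prolong $\Gamma$ backwards in this way as often as possible. We obtain an $h$-path in $X$, of fewer than $S$ steps, whose interior is in $K_W(\omega)$ and whose first vertex is an $h$-vacancy outside $K_W(\omega)$. Now proceed in three stages.
\begin{enumerate}[(1)]
\item Make $K_W(\omega)$ neutral by $W$-moves, using Lemma~\ref{lem:closure}. These moves involve only frequent types, since $W$ contains no rare vacancy.
\item Flip $y$ by the usual East recursion \cite{CDG}: flip the midpoint of the path, flip the endpoint from there, and flip the midpoint back. At most $k:=\lceil\log_2S\rceil+1$ added $h$-vacancies are present at any time, and the interior is neutral again at the end.
\item Undo stage (1). This is possible because $y\notin W$.
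\end{enumerate}

After erasing loops, the sequence has at most $2^{dS}$ steps, as there are at most $2^{dS}$ configurations on $X$. In each configuration $\eta$ along it, at most $k$ of the vertices where $\eta$ differs from $\omega$ carry a rare vacancy. Thus $\mu_X(\omega)\le\delta^{-S}2^{\theta k}\mu_X(\eta)$. Every allowed transition has rate at least $2^{-\theta}$. By the Cauchy--Schwarz inequality, $\mu_X(\omega)(\nabla_y^hf(\omega))^2$ is therefore at most
\[
2^{dS}\delta^{-S}2^{\theta(k+1)}
\]
times the Dirichlet form on $X$, conditioned on the states outside $X$.

Sum over the at most $2^{dS}$ choices of $\omega$, divide by $p\ge\delta$ to remove the restriction $\omega_y=\star$, and average over the outside states. Since $S\le C\theta$ and $k\le C\log_2\theta$, the claim follows.
\end{proof}

\subsection{The grid of a rare type}

Fix a rare type $h$. All objects in this subsection depend on $h$.

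\subsubsection{Geometric construction}

A vertex $v\in M\Z^d\cap\Pi$ is a \emph{slot} if $\omega_v\in\{\star,h\}$ and the rest of $B(v,1)$ is neutral. Let $\xi$ be the configuration obtained from $\omega$ by making all slots neutral. The slots are exactly the $v\in M\Z^d\cap\Pi$ for which $B(v,1)$ is neutral in $\xi$. Given $\xi$, their states are independent, and each equals $h$ with probability
\[
r=\frac{q_h}{p+q_h}\ge2^{-\theta}.
\]

We pass to a coarse lattice, whose point $a\in\Z^d$ represents the vertex $Ma$. Let
\[
\cR=\{a\in\Z^d:\lambda(a)\le-m_0,\ |a|\le\ell(d+5)(dN+2)\}.
\]
A point $a\in\cR$ is \emph{bad} if some vertex of $B(Ma,(d+5)M+4R)$ is not regular in $\xi$. Points outside $\cR$ are never bad. For $a\in\cR$, badness is determined by $\omega$ on $B(Ma,(d+6)M)$, and this box lies in $\Pi$. If all vertices of $B(Ma,(d+5)M+4R)$ are regular in $\omega$, then $\xi=\omega$ on their $R$-boxes. So \eqref{eq:reg} gives
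\begin{equation}\label{eq:bad}
\mu(a\text{ is bad})\le c_dR^{d-\kappa}.
\end{equation}

\begin{definition}[Safe points]
For $k\ge1$, a \emph{$k$-chain from $a$} is a sequence $y_1,\dots,y_k$ of distinct bad points with
\[
|a-y_1|+|y_1-y_2|+\dots+|y_{k-1}-y_k|\le(d+7)k .
\]
The point $a$ is \emph{safe} if there is no chain from $a$.
\end{definition}

Let $w_1,\dots,w_d$ be the elements of $-\cP(h)$, numbered so that $\lambda(w_1)=-1$. This is possible by \eqref{eq:pos}. Define the linearly independent vectors
\[
b_i=(d+2)w_1+w_2+\dots+w_d+w_i,\qquad1\le i\le d .
\]
They satisfy $\lambda(b_i)\le-2$. Hence, for $|s|\le2$,
\begin{equation}\label{eq:step}
b_i+sw_1\in\Z_{\ge0}w_1+\dots+\Z_{\ge0}w_d,\qquad\lambda(b_i+sw_1)\le0,\qquad|b_i+sw_1|\le d+5 .
\end{equation}
For $j\in J=\{0,\dots,N\}^d$ consider the pairwise disjoint segments
\[
I_j=\Big\{\ell\sum_ij_ib_i+sw_1:0\le s<\ell\Big\},
\]
and let $a_0=m_0w_1\in I_0$. The point $a_0$ and all points of $I_j$, $j\ne0$, have level at most $-m_0$.

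\begin{lemma}\label{lem:connect}
Let $j,j+e_i\in J$. Let $a\in I_j$ and $a'\in I_{j+e_i}$ be safe, with $a=a_0$ if $j=0$. Then there is a sequence $a=\pi_0,\dots,\pi_\ell=a'$ of points of $\cR$, none of them bad, with increments of the form $b_i+sw_1$, $|s|\le2$.
\end{lemma}

\begin{proof}
We adapt the construction of \cite{DDGHS}. Join $a$ to $a'$ by points $\pi^0_0,\dots,\pi^0_\ell$ with increments $b_i+sw_1$, $|s|\le1$. The map $(t,s)\mapsto\pi^0_t+sw_1$ is injective on $\{0,\dots,\ell\}\times\Z_{\ge0}$, because the coefficient of $w_2$ increases strictly with $t$. Call $(t,s)$ bad if its image is bad.

Inside this strip allow two kinds of steps: from a bad pair $(t,s)$ to $(t,s+1)$, and from any pair $(t,s)$ to $(t\pm1,s-1)$. Let $\varphi(t)$ be the largest $s$ such that $(t,s)$ can be reached from height $0$. It is finite, since there are finitely many bad points. By maximality, $(t,\varphi(t))$ is not bad and $|\varphi(t+1)-\varphi(t)|\le1$.

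Suppose that $\varphi(0)>0$, and take a shortest walk from height $0$ to $(0,\varphi(0))$. It has some number $k\ge\varphi(0)$ of upward steps, which start at distinct bad pairs, and fewer than $k$ downward steps. In $\Z^d$ these steps have lengths $1$ and at most $d+5$, respectively. The walk ends within distance $k$ of $a$. Its $k$ bad points, read backwards, thus form a $k$-chain from $a$. This is impossible, so $\varphi(0)=0$. In the same way $\varphi(\ell)=0$.

Take $\pi_t=\pi_t^0+\varphi(t)w_1$. By \eqref{eq:step}, these points have level at most $\lambda(a)$ and lie within distance $\ell(d+5)$ of $a$. So they belong to $\cR$.
\end{proof}

\subsubsection{Failure probabilities}

\begin{lemma}\label{lem:prob}
If $R$ is large enough, depending on $d$ and $\delta$, then:
\begin{enumerate}[(a)]
\item for all $a$ and $k$, there is a $k$-chain from $a$ with probability at most $R^{-2dk}$;
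\item for $j\ne0$, with probability at least $1-2e^{-\beta\ell/8}$ there is a safe $a\in I_j$ such that $Ma$ is a slot.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The number of sequences satisfying the length bound is at most
\[
e^{(d+7)k}\Big(\sum_{z\in\Z^d}e^{-|z|}\Big)^k=c_d^k.
\]
Among $k$ distinct points we can select at least $k/(4d+25)^d$ at mutual distances greater than $2(d+6)$. These are bad independently of one another. By \eqref{eq:bad} and the choice of $\kappa$, the probability is at most $(c_dR^{-2d-1})^k$.

(b) The vertices $Ma$, $a\in I_j$, are slots independently, each with probability at least $\beta$. By Chernoff's bound there are at least $\beta\ell/2$ slots, except with probability $e^{-\beta\ell/8}$.

Suppose that at least $\beta\ell/2$ points $a\in I_j$ are not safe. For each of them choose a $k_a$-chain, and consider the real cube of radius $2(d+7)k_a$ around $a$. By the Vitali covering lemma, some disjoint subfamily of these cubes has threefold dilates that cover all the centres. Each dilate contains at most $13(d+7)k_a$ points of $I_j$. So the subfamily satisfies $\sum k_a\ge\beta'\ell$, where $\beta'=\beta/(26(d+7))$.

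Chain events belonging to disjoint cubes are independent. Put $k_a=0$ for the points outside the subfamily. By (a) and a union bound over $(k_a)_{a\in I_j}$, the probability of finding such a subfamily is at most
\[
\sum_{(k_a):\,\sum k_a\ge\beta'\ell}R^{-2d\sum k_a}\le R^{-d\beta'\ell}\Big(\sum_{k\ge0}R^{-dk}\Big)^\ell\le e^{-\ell}
\]
for large $R$.
\end{proof}

Let $\mathcal G^h$ be the event that the conclusion of (b) holds for all $j\in J\setminus\{0\}$. On $\mathcal G^h$, let $a_j$ be the first such point of $I_j$. Define the \emph{nodes}
\[
u_0=0,\qquad u_j=Ma_j\quad(j\ne0).
\]
They are distinct, and their positions are determined by $\xi$. The nodes $u_j$, $j\ne0$, lie outside $B_{2\rho}$, and all nodes lie in $B_{CN\ell}$.

Call $j$ vacant if $\omega_{u_j}=h$. Let $\cV^h\subset\mathcal G^h$ be the corresponding event $\cV$ of Lemma~\ref{lem:east}. It is determined by the states in $\Pi\cap B_{CN\ell}$. Given $\xi$, the nodes $u_j$, $j\ne0$, are vacant independently with probability $r$. Therefore
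\begin{equation}\label{eq:far}
\mu\big((\cV^h)^c\big)\le2(N+1)^de^{-\beta\ell/8}+\exp(-2^\theta).
\end{equation}

\subsubsection{Relaxation on the grid}

Let $\mathcal S^h$ be the event that $a_0$ is safe.

\begin{lemma}\label{lem:served}
On $\cN\cap\mathcal S^h\cap\mathcal G^h$, if $j,j+e_i\in J$ and $j+e_i$ is vacant, then $u_j$ is $h$-served.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:connect} to $a_j$ and $a_{j+e_i}$. By \eqref{eq:step}, we can join each $M\pi_{t+1}$ to $M\pi_t$ by an $h$-path of at most $Md(d+5)$ steps that stays within distance $(d+5)M$ of $M\pi_t$. Concatenate these paths. If $j=0$, add the straight path from $Ma_0=\rho w_1$ to the origin. The result is an $h$-path of at most $L$ steps from the $h$-vacancy $u_{j+e_i}$ to $u_j$. Let $\Gamma$ be its part from the last $h$-vacancy before $u_j$ onwards.

Let $y$ be an interior vertex of $\Gamma$. We check that $y\in K_W(\omega)$, using that the closure increases with the domain.

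If $y$ lies on the final straight path, then $y\in O$ and Lemma~\ref{lem:origin} applies, since $\Pi\cap B_{2\rho}\subset W$.

Otherwise all vertices of $B(y,4R)$ are regular in $\xi$. The box $B(y,5R)$ then lies in $\Pi$ and contains no rare vacancy of $\xi$. As $M=20R$, it contains at most one slot. Away from that slot, $\omega=\xi$ on the box, and all vertices of the box belong to $W$; here we use that $u_j$ is a slot or the origin. There are three cases.
\begin{itemize}
\item If the box contains no slot, use the regularity of $y$.
\item If it contains a slot $v\ne y$, use Lemma~\ref{lem:obstacle}.
\item If $y$ is a slot, then $y$ is neutral by the choice of $\Gamma$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:rare}
For every local $f$,
\[
\mu\big[\one_{\cN\cap\mathcal S^h\cap\cV^h}(\nabla_0^hf)^2\big]\le2^{\theta^2/(2d)+C\theta\log_2\theta}\,\cD_{B_{CN\ell}}(f).
\]
\end{lemma}

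\begin{proof}
The integrand does not depend on $\omega_0$, so we may condition on $\omega_0\in\{\star,h\}$. This event has probability at least $\delta$. Condition further on the occurrence of $\mathcal G^h$, on the positions of the nodes, and on the states of all other vertices. This determines $\xi$ away from the origin, and it determines whether $\cN\cap\mathcal S^h$ occurs. The states of the nodes remain independent, each being $h$ with probability $r$ and $\star$ otherwise.

Regard $f$ as a function of these states. Then $\var_j(f)=r(1-r)(\nabla_{u_j}^hf)^2$ for every $j\in J$. Apply Lemma~\ref{lem:east} and cancel the factor $r(1-r)$. On $\cN\cap\mathcal S^h\cap\mathcal G^h$, Lemma~\ref{lem:served} bounds $c_j$ by the indicator that $u_j$ is $h$-served. The nodes are distinct vertices of $B_{CN\ell}$, so averaging bounds the left side of the claim by
\[
\delta^{-1}2^{\theta^2/(2d)+c_d\theta\log_2\theta}\sum_{y\in B_{CN\ell}}\mu\big[\one_{\{y\text{ is $h$-served}\}}(\nabla_y^hf)^2\big].
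\]
Now use Lemma~\ref{lem:cost}. Each vertex lies in at most $C\theta^d$ of the resulting boxes.
\end{proof}

\subsection{Conclusion: Proof of Proposition~\ref{prop:key}}

Let
\[
\cA=\cN\cap\bigcap_{h\text{ rare}}(\mathcal S^h\cap\cV^h).
\]
Its complement is a finite union of events of three kinds, each determined inside $\Pi$.
\begin{itemize}
\item The event $\cN^c$ has radius $2\rho$ and probability at most $c_dR^{d-\kappa}$.
\item For rare $h$ and $k\le|\cR|$, the existence of a $k$-chain from $a_0$ has radius at most $c_dRk$ and probability at most $R^{-2dk}$.
\item For rare $h$, the event $(\cV^h)^c$ has radius $CN\ell$ and probability bounded by \eqref{eq:far}.
\end{itemize}
The first two kinds contribute to the sum in \eqref{eq:ext} at most
\[
c_dR^{d-\kappa/2}+c_d\sum_{k\ge1}(Rk)^{d/2}R^{-dk}.
\]
This is below $1/4$ for large $R$. Fix such an $R$, large enough for all previous lemmas, and then fix $\varepsilon$ as in \eqref{eq:reg}.

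For large $\theta$ we have $|B_{CN\ell}|(N+1)^d\le2^{10d\theta}$, whereas $\beta\ell/8\ge12d\theta$. So the third kind contributes less than $1/4$ once $\theta_0$ is large. Lemma~\ref{lem:ext} now applies. Since $\var_x(f)\le\sum_hq_h(\nabla_x^hf)^2$, it gives
\[
\var(f)\le4\sum_{x\in\Z^d}\sum_{h\in G}\mu\big[\one_{\cA_x}(\nabla_x^hf)^2\big].
\]

If $h$ is frequent, then $x$ is $h$-served on $\cA_x$ by Lemma~\ref{lem:origin}, and we use Lemma~\ref{lem:cost}. If $h$ is rare, we use Lemma~\ref{lem:rare}, translated by $x$. In both cases the summand is at most
\[
2^{\theta^2/(2d)+C\theta\log_2\theta}\,\cD_{B(x,CN\ell)}(f).
\]
Each vertex lies in at most $2^{C\theta}$ of these boxes. Hence
\[
\var(f)\le2^{\theta^2/(2d)+C\theta\log_2\theta}\,\cD(f)
\]
for every local $f$. This proves Proposition~\ref{prop:key}, and with it Theorems~\ref{thm:erg} and~\ref{thm:gap}. \qed

\begin{thebibliography}{99}

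\bibitem{AD} D.~Aldous and P.~Diaconis, \emph{The asymmetric one-dimensional constrained Ising model: rigorous results}, J. Stat. Phys. \textbf{107} (2002), 945--975.

\bibitem{CMRT} N.~Cancrini, F.~Martinelli, C.~Roberto and C.~Toninelli, \emph{Kinetically constrained spin models}, Probab. Theory Related Fields \textbf{140} (2008), 459--504.

\bibitem{CFM} P.~Chleboun, A.~Faggionato and F.~Martinelli, \emph{Relaxation to equilibrium of generalized East processes on $\Z^d$: renormalization group analysis and energy-entropy competition}, Ann. Probab. \textbf{44} (2016), 1817--1863.

\bibitem{CDG} F.~Chung, P.~Diaconis and R.~Graham, \emph{Combinatorics for the East model}, Adv. in Appl. Math. \textbf{27} (2001), 192--206.

\bibitem{Cou} Y.~Couzini\'e, \emph{The multicolour East model}, arXiv:2207.09782 (2022).

\bibitem{CM} Y.~Couzini\'e and F.~Martinelli, \emph{On a front evolution problem for the multidimensional East model}, Electron. J. Probab. \textbf{27} (2022), no.~143, 1--30.

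\bibitem{DDGHS} N.~Dirr, P.~W.~Dondl, G.~R.~Grimmett, A.~E.~Holroyd and M.~Scheutzow, \emph{Lipschitz percolation}, Electron. Commun. Probab. \textbf{15} (2010), 14--21.

\bibitem{GC} J.~P.~Garrahan and D.~Chandler, \emph{Coarse-grained microscopic model of glass formers}, Proc. Natl. Acad. Sci. USA \textbf{100} (2003), 9710--9714.

\bibitem{HT} I.~Hartarsky and C.~Toninelli, \emph{Kinetically constrained models}, arXiv:2412.13634 (2024).

\bibitem{MT} F.~Martinelli and C.~Toninelli, \emph{Towards a universality picture for the relaxation to equilibrium of kinetically constrained models}, Ann. Probab. \textbf{47} (2019), 324--361.

\end{thebibliography}

\end{document}
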